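\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\cone}{cone}
\title{Integer decomposition in smooth 3-polytopes: a proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Main result}

Throughout, the lattice is $\bb Z^3 \subset \bb R^3$, and a \emph{lattice functional} is a linear functional with integer values on $\bb Z^3$. We call a lattice polytope $P$ \emph{smooth} if the primitive edge directions at every vertex form a lattice basis. We say that $P$ has the \emph{integer decomposition property} if, for all $k \ge 1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. Oda \cite{Oda} asked whether the first property implies the second in every dimension. This note gives a simple proof that it does in dimension three.

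\begin{thm} \label{t:main}
If $P \subset \bb R^3$ is a smooth three-dimensional lattice polytope, then $P$ has the integer decomposition property.
\end{thm}

The theorem was first obtained in an AI-written paper \cite{Mic}, and Curtis and Liu \cite{CL} then found a shorter proof. We keep the plan of \cite{CL}: half-integral points near the boundary are handled by a theorem on polygons, and the others by a width lemma followed by a flatness theorem. The idea of a width lemma goes back to \cite{Mic}, which we know through the account in \cite{CL}.

What is new here is that only the functionals which are nonintegral at the given point need to be considered. For these, the width lemma comes down to one step along an edge, and the matching flatness statement follows by rounding in a reduced basis. Both apply from lattice height $1$ on, whereas \cite{CL} needs height $5/2$. We can therefore omit the analysis of flips and of the inner polytope, the strengthened polygon theorem, the growth estimates for the support function, and the flatness bound of \cite{ACMS}. The two outside results we use are the polygon theorem in its published form and John's theorem; they are stated as Theorems~\ref{polygons} and~\ref{john}.

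\begin{proof}
We first recall the standard reduction to $k = 2$ \cite{EW}. Triangulate $P$ into lattice tetrahedra whose only lattice points are their vertices. A lattice point $z \in kP$ with $k \ge 3$ can be written as $\sum_{i=0}^3 \lambda_i p_i$, where the $p_i$ are the vertices of one tetrahedron, $\lambda_i \ge 0$, and $\sum \lambda_i = k$. If all $\lambda_i$ were less than $1$, then $k$ would be $3$ and $\sum (1-\lambda_i)p_i$ would be an interior lattice point of that tetrahedron. So some $\lambda_i \ge 1$, and $z - p_i \in (k-1)P$. By induction, only $k=2$ is left.

Fix $x \in P \cap \frac12 \bb Z^3$. We must show that $x$ is the midpoint of two lattice points of $P$, possibly equal. The lattice height of $x$ over each facet is a nonnegative multiple of $1/2$. Section~\ref{sec:layer} deals with the two smallest values.

\begin{lem} \label{layer}
If $x$ has lattice height $0$ or $1/2$ over some facet, then it is the midpoint of two lattice points of $P$.
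\end{lem}

We may therefore suppose that all the heights are at least $1$. Then
\[
K := (P - x) \cap (x - P)
\]
is a three-dimensional convex body with $K = -K$. Call a lattice functional $v$ \emph{odd} if $v(x) \in \bb Z + \frac12$. The next two lemmas are proved in Sections~\ref{sec:width} and~\ref{sec:flat}.

\begin{lem} \label{width}
If $x$ has lattice height at least $1$ over every facet, then every odd functional takes the value $3/2$ on $K$.
\end{lem}

\begin{lem} \label{flat}
Let $C \subset \bb R^3$ be a convex body with $C = -C$. If every odd functional takes the value $3/2$ on $C$, then $x + y \in \bb Z^3$ for some $y \in C$.
\end{lem}

Together they give $y \in K$ with $x + y \in \bb Z^3$. Then $x - y = 2x - (x+y)$ is also a lattice point, and both $x+y$ and $x-y$ lie in $P$ by the definition of $K$.
\end{proof}

\section{Proof of Lemma~\ref{layer}} \label{sec:layer}

This is the argument which opens \cite[Section 2]{CL}, with the details supplied. It rests on the following theorem, due to Fakhruddin \cite{Fak} for smooth $X$.

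\begin{thm}[{\cite[Theorem 1.1]{HNPS}}] \label{polygons}
Let $X, Y \subset \bb R^2$ be lattice polygons, where $Y$ may be a segment or a point. If the normal fan of $Y$ coarsens that of $X$, then $(X+Y) \cap \bb Z^2 = (X \cap \bb Z^2) + (Y \cap \bb Z^2)$.
\end{thm}

Let $x$ have height $t \in \{0,1/2\}$ over the facet $F$. For $0 \le s \le 1$, let $F_s$ be the set of points of $P$ at height $s$ over $F$. At a vertex $p$ of $F$, let $e_p$, $e_p'$, $e_p''$ be the primitive edge directions of $P$, with the last two parallel to $F$. They form a lattice basis, so the lattice point $p + e_p \in P$ has height $1$. Hence
\[
p + se_p \in F_s \subset p + se_p + \cone(e_p',e_p'').
\]
It follows that any linear functional which is maximized over $F$ at $p$ is maximized over $F_s$ at $p + se_p$. In particular, $F_1$ is the convex hull of the lattice points $p+e_p$, and its normal fan coarsens that of $F$. Comparing the maxima of linear functionals also gives $2F_{1/2} = F + F_1$.

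For either value of $t$, we thus have $2x \in F + F_{2t}$. Translate $F$ and $F_{2t}$ by lattice vectors into the parallel plane through the origin. Theorem~\ref{polygons} then shows that $2x$ is the sum of a lattice point of $F$ and a lattice point of $F_{2t}$. \qed

\section{Proof of Lemma~\ref{width}} \label{sec:width}

Put $Q := P - x$, so that $0 \in Q$ and $K = Q \cap (-Q)$. Let $v$ be odd, and suppose that $K$ misses the plane $H := \{v = 3/2\}$. Then $Q \cap H$ and $(-Q) \cap H$ are disjoint compact convex sets. So some affine function on $H$ is negative on the first and positive on the second; if either set is empty, a constant will do. Since $0 \notin H$, this function extends to a linear functional $w$ on $\bb R^3$. Then $w$ is negative at all points of $Q$ where $v = \pm 3/2$. Scaling toward the origin, we obtain
\begin{equation} \label{separate}
w(q) < 0 \quad \text{for all } q \in Q \text{ with } |v(q)| \ge 3/2.
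\end{equation}

Let $p$ be a vertex of $Q$ maximizing $w$. We have $w(p) \ge w(0) = 0$, and $v(p) \in \bb Z + \frac12$ because $v$ is odd. So \eqref{separate} forces $v(p) = \pm 1/2$. As \eqref{separate} is unchanged when $v$ is replaced by $-v$, we may take $v(p) = 1/2$.

Let $e_1$, $e_2$, $e_3$ be the primitive edge directions at $p$, and write
\[
-p = h_1e_1 + h_2e_2 + h_3e_3.
\]
By smoothness, the $h_i$ are the lattice heights of $x$ over the three facets of $P$ through the vertex $p + x$. Thus $h_i \ge 1$. If the integers $v(e_i)$ were all nonpositive, then $\sum h_i v(e_i)$ would be $0$ or at most $-1$. This sum is $-1/2$, so after relabeling, $v(e_1) \ge 1$.

The point $q := p + e_1$ lies in $Q$, since $P$ is a lattice polytope, and $v(q) \ge 3/2$. On the other hand, $w(e_i) \le 0$ for all $i$ by the choice of $p$, so
\[
w(q) = -(h_1-1)\,w(e_1) - h_2\,w(e_2) - h_3\,w(e_3) \ge 0.
\]
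This contradicts \eqref{separate}. \qed

\section{Proof of Lemma~\ref{flat}} \label{sec:flat}

As is usual for flatness theorems (see \cite[Chapter VII]{Bar}), we begin by replacing the body with an ellipsoid.

\begin{thm}[John \cite{John}] \label{john}
If $C \subset \bb R^d$ is a convex body with $C = -C$, then there is an ellipsoid $B$ centered at the origin with $B \subset C \subset \sqrt d\, B$.
\end{thm}

Take such a $B$ for our body $C$, and give $\bb R^3$ the inner product $\langle \cdot,\cdot \rangle$ whose unit ball is $B$. The norm of a linear functional is then $\|v\| = \max_B v$. Since $C \subset \sqrt3\, B$, the hypothesis of the lemma gives
\begin{equation} \label{long}
\|v\|^2 \ge 3/4 \quad \text{for all odd } v.
\end{equation}

Next we choose a basis by Selling's classical reduction \cite{Sel,CS}, which we reproduce. Among all quadruples $(b_0,b_1,b_2,b_3)$ of lattice vectors which generate $\bb Z^3$ and sum to zero, take one minimizing $\sum \|b_i\|^2$. The quadruple $(-b_0,\, b_1,\, b_2+b_0,\, b_3+b_0)$ also generates $\bb Z^3$ and sums to zero, and passing to it changes $\sum \|b_i\|^2$ by
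\[
2\langle b_0,\, b_0+b_2+b_3 \rangle = -2\langle b_0,b_1 \rangle.
\]
Hence $\langle b_0,b_1 \rangle \le 0$. In the same way, $c_{ij} := -\langle b_i,b_j \rangle \ge 0$ for all $i \ne j$.

The vectors $b_1$, $b_2$, $b_3$ form a lattice basis. Let $v_1$, $v_2$, $v_3$ be the dual basis, and set $v_0 := 0$ and $v_{ij} := v_i - v_j$. These are lattice functionals, and $y = \sum_{i=0}^3 v_i(y)b_i$ for all $y \in \bb R^3$. Because the $b_i$ sum to zero, $\|b_i\|^2 = \sum_{j \ne i} c_{ij}$. Expanding $\langle y,y \rangle$ therefore yields Selling's formula
\begin{equation} \label{selling}
\|y\|^2 = \sum_{0 \le i<j \le 3} c_{ij}\, v_{ij}(y)^2.
\end{equation}
Summing \eqref{selling} over the three vectors of an orthonormal basis, we get
\begin{equation} \label{trace}
3 = \sum_{0 \le i<j \le 3} c_{ij} \|v_{ij}\|^2.
\end{equation}

Now round up the coordinates of $x$ in the basis $b_1$, $b_2$, $b_3$. This produces a lattice point $x + y$ with $v_i(y) \in \{0,1/2\}$ for $0 \le i \le 3$. Each $v_{ij}(y)$ is then $0$ or $\pm 1/2$, and in the second case $v_{ij}$ is odd, since $v_{ij}(x+y)$ is an integer. By \eqref{long}, in both cases $v_{ij}(y)^2 \le \|v_{ij}\|^2/3$. As the $c_{ij}$ are nonnegative, \eqref{selling} and \eqref{trace} give
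\[
\|y\|^2 \le \frac13 \sum_{0 \le i<j \le 3} c_{ij} \|v_{ij}\|^2 = 1.
\]
Thus $y \in B \subset C$. \qed

\begin{thebibliography}{99}

\bibitem{ACMS}
G.~Averkov, G.~Codenotti, A.~Macchia, and F.~Santos, \emph{A local maximizer for lattice width of 3-dimensional hollow bodies}, Discrete Appl. Math. \textbf{298} (2021), 129--142.

\bibitem{Bar}
A.~Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics 54, American Mathematical Society, 2002.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem{CL}
J.~Curtis and G.~Liu, \emph{Integer decomposition property of three-dimensional smooth polytopes: a shorter proof}, arXiv:2610.17270, 2026.

\bibitem{EW}
G.~Ewald and U.~Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

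\bibitem{Fak}
N.~Fakhruddin, \emph{Multiplication maps of linear systems on smooth projective toric surfaces}, arXiv:math/0208178, 2002.

\bibitem{HNPS}
C.~Haase, B.~Nill, A.~Paffenholz, and F.~Santos, \emph{Lattice points in Minkowski sums}, Electron. J. Combin. \textbf{15} (2008), Note 11; arXiv:0711.4393.

\bibitem{John}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, 1948, 187--204.

\bibitem{Mic}
M.~Micha{\l}ek, AI-written proof of Oda's conjecture for smooth three-dimensional polytopes, 2026; as cited in \cite{CL}.

\bibitem{Oda}
T.~Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, arXiv:0812.1418, 2008.

\bibitem{Sel}
E.~Selling, \emph{Ueber die bin\"aren und tern\"aren quadratischen Formen}, J. Reine Angew. Math. \textbf{77} (1874), 143--229.

\end{thebibliography}

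\end{document}
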